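\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Local reflexivity respecting subspaces]{An elementary proof of the principle of\\ local reflexivity respecting subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oja's principle of local reflexivity respecting subspaces is proved in full from linear algebra and the Hahn--Banach theorem. The algebraic requirements are met first, with no regard to norms, and one separation argument then supplies the norm estimate. No form of local reflexivity is assumed.
\end{abstract}
\maketitle

\section{Introduction and the Main Results}

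Every finite-dimensional subspace of the bidual of a Banach space has an almost isometric copy in the space itself. The principle of local reflexivity (PLR) provides such a copy in a way that is compatible with the duality.

\begin{thm}[The PLR, \cite{LR}, \cite{JRZ}]
Suppose that $Y$ is a Banach space, that $H\subset Y^{**}$ and $F\subset Y^*$ are finite-dimensional subspaces, and that $\eps>0$. Then some injective linear map $J:H\to Y$ satisfies
\begin{itemize}
\item[$1^\circ$] $\|J\|<1+\eps$ and $\|J^{-1}\|<1+\eps$,
\item[$2^\circ$] $f(Jh)=h(f)$ whenever $h\in H$ and $f\in F$,
\item[$3^\circ$] $Jh=h$ whenever $h\in H\cap Y$.
\end{itemize}
\end{thm}

This is the form that Johnson, Rosenthal, and Zippin \cite{JRZ} gave to a theorem of Lindenstrauss and Rosenthal \cite{LR}. Short proofs are due to Dean \cite{D}, Stegall \cite{St}, and Mart\'{\i}nez-Abej\'on \cite{M}. More general forms appear in \cite{B} and \cite{OP}.

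Prompted by the bounded approximation property of pairs \cite{FJP}, Oja \cite{O} found two versions of the PLR for finite-rank operators that carry one given subspace into another. They are Theorems 1.2 and 1.3 below. Our purpose is to give them a short and self-contained proof.

The scalars may be real or complex. We regard each space as a subspace of its bidual. The bounded finite-rank operators from $X$ to $Y$ form the space $\F(X,Y)$, and $U^\bot\subset X^*$ is the annihilator of $U\subset X$. The inverse of an injective operator is taken on its range.

\begin{thm}[{PLR respecting subspaces, \cite[Theorem 1.2]{O}}]
Suppose that $U\subset X$ and $V\subset Y$ are closed subspaces of Banach spaces, and that $S\in\F(X^{**},Y^{**})$ maps $U^{\bot\bot}$ into $V^{\bot\bot}$. Given finite-dimensional subspaces $E\subset X^{**}$ and $F\subset Y^*$, and given $\eps>0$, one can find $T\in\F(X,Y)$ with $T(U)\subset V$ and
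\begin{itemize}
\item[$1^\circ$] $\bigl|\|T\|-\|S\|\bigr|<\eps$,
\item[$2^\circ$] $x^{**}(T^*y^*)=(Sx^{**})(y^*)$ whenever $x^{**}\in E$ and $y^*\in F$,
\item[$3^\circ$] $T^{**}x^{**}=Sx^{**}$ whenever $x^{**}\in E$ and $Sx^{**}\in Y$.
\end{itemize}
The same $T$ has two further properties. If $S|_E$ is injective, then so is $T^{**}|_E$, with
\begin{itemize}
\item[$1^{\circ\circ}$] $\|(T^{**}|_E)^{-1}\|<\|(S|_E)^{-1}\|+\eps$.
\end{itemize}
If $X=Y$ and $S^2=S$, then $T^2=T$.
\end{thm}

As noted in \cite{O}, this contains Bellenot's PLR \cite{Be}, which adds to Theorem 1.1 the conclusion $J(H\cap V^{\bot\bot})\subset V$ for a prescribed closed subspace $V$ of $Y$. We shall go the other way. Bellenot's PLR will be proved directly, and Theorem 1.2 will be reached through the following companion result.

\begin{thm}[{\cite[Theorem 1.3]{O}}]
Suppose that $U\subset X$ and $V\subset Y$ are closed subspaces of Banach spaces, and that $S\in\F(Y^*,X^*)$ maps $V^\bot$ into $U^\bot$. Given a finite-dimensional subspace $F\subset Y^*$ and $\eps>0$, one can find $T\in\F(X,Y)$ with $T(U)\subset V$ and
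\begin{itemize}
\item[$1^\circ$] $\bigl|\|T\|-\|S\|\bigr|<\eps$,
\item[$2^\circ$] $T^*|_F=S|_F$,
\item[$2^{\circ\circ}$] $\ran T^*=\ran S$,
\item[$3^\circ$] $T^{**}x^{**}=S^*x^{**}$ whenever $x^{**}\in X^{**}$ and $S^*x^{**}\in Y$.
\end{itemize}
If $X=Y$ and $S^2=S$, then the same $T$ satisfies $T^2=T$.
\end{thm}

The proof in \cite{O} builds on \cite{OP} and \cite{OT}. It represents the duals of two spaces of finite-rank operators by integral operators, following Grothendieck, and compares annihilators in these duals. Goldstine's theorem and convex combinations then give a net of approximate solutions, which is corrected by means of projections leaving the subspaces invariant. Oja and Veidenberg \cite{OV} later treated nests of subspaces, and Ch\'avez-Dom\'{\i}nguez \cite[Theorem 4.2]{CD} deduced from Theorem 1.2 a subspace version of Dean's identity. (We know \cite{Be} and \cite{OV} only at second hand, and use nothing from them.)

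Our argument dispenses with integral operators, weak$^*$ topologies, and the correction of approximate solutions. It also needs no closed range theorem. Its idea is to work in the convex set of maps that meet all the algebraic requirements \emph{exactly}. By linear algebra this set is nonempty, however large the finite-dimensional space $F$ may be. If all its members had too large a norm, finitely many functionals would witness this. Adjoining those functionals to $F$ gives a contradiction.

The individual devices are known. Testing the norm on a finite net of the sphere and appealing to a separation theorem goes back to \cite{LR}; see also \cite{St} and \cite{M}. Enlarging $F$ to rule out a separating functional is a form of Mazur's convexity argument. Effros, Junge, and Ruan \cite[Section 6]{EJR} use it to obtain condition $3^\circ$ of Theorem 1.1 approximately, for maps whose norms are already controlled. Composing a finite-rank operator with a local reflexivity map is standard as well; see, e.g., the proof of \cite[Theorem 4.2]{FE}. The simplification comes from putting all the equations first and the norm last. The subspace $V$ then affects only the choice of a basis.

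Section 2 carries out this idea, and Section 3 deduces Theorems 1.3 and 1.2. Section 4, which is not needed for those proofs, recovers the net versions in \cite{O} and treats finite chains of subspaces.

\section{The Main Lemma}

We use two standard consequences of the Hahn--Banach theorem. First, $Y\cap V^{\bot\bot}=V$ for every closed subspace $V$ of $Y$. Second, if a nonempty convex set $C$ in a normed space misses the open ball of radius $r>0$ about the origin, then $\re\varphi\ge r$ on $C$ for some functional $\varphi$ of norm one. The latter will be applied in $\ell_\infty^n(Y)$, the space $Y^n$ with the maximum norm, whose dual is $(Y^*)^n$ with the sum norm.

The Main Lemma is Bellenot's PLR. For $V=\{0\}$ it gives Theorem 1.1.

\begin{lem}[Main Lemma]
Suppose that $V$ is a closed subspace of a Banach space $Y$, that $H\subset Y^{**}$ and $F\subset Y^*$ are finite-dimensional subspaces, and that $0<\delta<1$. Then some linear map $J:H\to Y$ satisfies
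\begin{itemize}
\item[\rm(i)] $Jh=h$ for $h\in H\cap Y$,
\item[\rm(ii)] $Jh\in V$ for $h\in H\cap V^{\bot\bot}$,
\item[\rm(iii)] $f(Jh)=h(f)$ for $h\in H$ and $f\in F$,
\item[\rm(iv)] $(1-\delta)\|h\|\le\|Jh\|\le(1+\delta)\|h\|$ for $h\in H$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $H\ne\{0\}$. Let $\A(F)$ be the set of linear maps $J:H\to Y$ satisfying (i)--(iii). It is convex, and it decreases as $F$ grows.

\medskip
(a) \emph{The set $\A(F)$ is nonempty for every finite-dimensional $F\subset Y^*$.}
Observe first that, for any subspace $W$ of $Y$,
\begin{equation}\label{match}
\text{each $h\in W^{\bot\bot}$ agrees on $F$ with some $w\in W$.}
\end{equation}
Otherwise $h|_F$ would lie outside the subspace $\{w|_F:w\in W\}$ of the finite-dimensional space $F^*$. Some $f\in F=F^{**}$ would then vanish on $W$ while $h(f)\neq0$, contrary to $h\in W^{\bot\bot}$.

Take a basis $B_0$ of $H\cap Y$. Add a set $B_1\subset H\cap V^{\bot\bot}$ to obtain a basis of $(H\cap Y)+(H\cap V^{\bot\bot})$, and then a set $B_2$ to obtain a basis of $H$. Put $Jb=b$ for $b\in B_0$. For every other basis vector $b$, use \eqref{match} to choose $Jb$ agreeing with $b$ on $F$, with $Jb\in V$ if $b\in B_1$ and $Jb\in Y$ if $b\in B_2$. The linear extension $J$ satisfies (i) and (iii). If $h\in H\cap V^{\bot\bot}$, write $h=y+h'$ with $y\in H\cap Y$ and $h'\in\spn B_1$. Then $y=h-h'\in Y\cap V^{\bot\bot}=V$, so $Jh=y+Jh'\in V$. This is (ii).

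\medskip
(b) \emph{Some $J\in\A(F)$ satisfies} (iv).
Put $\eta=\delta/3$, and let the unit vectors $h_1,\dots,h_n$ form an $\eta$-net of the unit sphere of $H$. Enlarge $F$ to contain norm-one functionals $g_k$ with $|h_k(g_k)|>1-\eta$. By (iii), $\|Jh_k\|>1-\eta$ for all $k$ and all $J\in\A(F)$.

We claim that some $J\in\A(F)$ has $\|Jh_k\|<1+\eta$ for all $k$. If not, the nonempty convex set $\{(Jh_1,\dots,Jh_n):J\in\A(F)\}$ misses the open ball of radius $1+\eta$ in $\ell_\infty^n(Y)$. Hence there are $f_1,\dots,f_n\in Y^*$ with $\sum_k\|f_k\|=1$ and
\[
\re\sum_{k=1}^n f_k(Jh_k)\ge1+\eta\qquad\text{for all }J\in\A(F).
\]
By (a), we may pick $J\in\A(F+\spn\{f_1,\dots,f_n\})\subset\A(F)$. For this $J$,
\[
1+\eta\le\re\sum_{k=1}^n f_k(Jh_k)=\re\sum_{k=1}^n h_k(f_k)\le\sum_{k=1}^n\|f_k\|=1,
\]
a contradiction.

Let $J$ be as in the claim. For a unit vector $h\in H$, choose $k$ with $\|h-h_k\|\le\eta$. Then
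\[
\bigl|\|Jh\|-1\bigr|\le\|J(h-h_k)\|+\bigl|\|Jh_k\|-1\bigr|\le\eta\|J\|+\eta.
\]
Taking the supremum over $h$ gives $\|J\|\le(1+\eta)/(1-\eta)\le2$. The right-hand side above is therefore at most $3\eta=\delta$, which proves (iv).
\end{proof}

\section{Proofs of Theorems 1.3 and 1.2}

We prove Theorem 1.3 with a pointwise estimate in place of $1^\circ$. This estimate will also give condition $1^{\circ\circ}$ of Theorem 1.2.

\begin{thm}
For any $0<\delta<1$, Theorem {\rm 1.3} holds with $1^\circ$ replaced by
\begin{equation}\label{point}
(1-\delta)\|S^*x^{**}\|\le\|T^{**}x^{**}\|\le(1+\delta)\|S^*x^{**}\|,\qquad x^{**}\in X^{**}.
\end{equation}
\end{thm}

Taking suprema over the unit ball in \eqref{point}, we get
\begin{equation}\label{norm}
(1-\delta)\|S\|\le\|T\|\le(1+\delta)\|S\|.
\end{equation}
Thus \emph{Theorem} 1.3 \emph{follows} as soon as $\delta\|S\|<\eps$.

\begin{proof}[Proof of Theorem 3.1]
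Enlarge $F$ so that $S(F)=\ran S$. If $X=Y$ and $S^2=S$, arrange also that $F\supset\ran S$. Choose a basis $x_1^*,\dots,x_m^*$ of $\ran S$ and write
\[
Sy^*=\sum_{i=1}^m z_i(y^*)\,x_i^*,\qquad\text{where } z_1,\dots,z_m\in Y^{**}.
\]
Let $J$ be given by Lemma 2.1 for $H=\spn\{z_1,\dots,z_m\}$, $V$, $F$, and $\delta$. Define $T\in\F(X,Y)$ by $Tx=\sum_i x_i^*(x)Jz_i$. Then
\[
T^*y^*=\sum_{i=1}^m y^*(Jz_i)\,x_i^*,
\qquad
T^{**}x^{**}=\sum_{i=1}^m x^{**}(x_i^*)\,Jz_i=JS^*x^{**}.
\]

The first formula and (iii) give $2^\circ$. Consequently
\[
\ran T^*\subset\ran S=S(F)=T^*(F)\subset\ran T^*,
\]
which is $2^{\circ\circ}$. The second formula turns (i) into $3^\circ$ and (iv) into \eqref{point}.

If $u\in U$, then $(S^*u)(y^*)=(Sy^*)(u)=0$ for all $y^*\in V^\bot$. So $S^*u\in H\cap V^{\bot\bot}$, and $Tu=JS^*u\in V$ by (ii).

In the projection case, $T^*$ agrees with $S$ on $\ran S\subset F$. Thus $T^*$ is the identity on $\ran S=\ran T^*$, whence $(T^*)^2=T^*$ and $T^2=T$.
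\end{proof}

As in \cite{O}, we descend from the biduals in two steps.

\begin{proof}[Proof of Theorem 1.2]
Let $0<\delta<1$. Apply Theorem 3.1 to $S$, with $Y^*,X^*,V^\bot,U^\bot,E$ in the roles of $X,Y,U,V,F$. This gives $R\in\F(Y^*,X^*)$ with $R(V^\bot)\subset U^\bot$ and $R^*|_E=S|_E$. A second application, to $R$ and $F$, gives $T\in\F(X,Y)$ with $T(U)\subset V$ and $T^*|_F=R|_F$. When $X=Y$, both steps take projections to projections.

Let $x^{**}\in E$, so that $R^*x^{**}=Sx^{**}$. For $y^*\in F$ we have
\[
x^{**}(T^*y^*)=x^{**}(Ry^*)=(Sx^{**})(y^*).
\]
If $Sx^{**}\in Y$, then $T^{**}x^{**}=R^*x^{**}=Sx^{**}$. This proves $2^\circ$ and $3^\circ$. Finally, \eqref{norm} and \eqref{point} yield
\begin{gather*}
(1-\delta)^2\|S\|\le\|T\|\le(1+\delta)^2\|S\|,\\
\|T^{**}x^{**}\|\ge(1-\delta)\|Sx^{**}\|,\qquad x^{**}\in E.
\end{gather*}
If $S|_E$ is injective, the last line shows that $T^{**}|_E$ is injective and that $\|(T^{**}|_E)^{-1}\|\le(1-\delta)^{-1}\|(S|_E)^{-1}\|$. Hence $1^\circ$ and $1^{\circ\circ}$ hold when $\delta$ is small enough.
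\end{proof}

\section{Applications to Nets and to Chains of Subspaces}

The proofs in \cite{O} start from a statement about nets of operators, which now comes out as a corollary. Write $\F_{w^*}(X^*,Z)$ for the weak$^*$-to-weak continuous finite-rank operators, that is, the maps $x^*\mapsto\sum_{i=1}^m x^*(x_i)z_i$ with $x_i\in X$ and $z_i\in Z$.

\begin{cor}[{\cite[Lemma 2.1]{O}}]
Suppose that $X$ and $Y$ are Banach spaces, $G\subset X^*$ is a linear subspace, $V\subset Y$ is a closed subspace, and $F\subset Y^*$ is a finite-dimensional subspace. If $T\in\F_{w^*}(X^*,Y^{**})$ maps $G$ into $V^{\bot\bot}$, then some net $(T_\alpha)$ in $\F_{w^*}(X^*,Y)$ has $T_\alpha(G)\subset V$ for every $\alpha$ and satisfies
\begin{itemize}
\item[$1^\circ$] $\|T_\alpha\|\to\|T\|$,
\item[$2^\circ$] $T_\alpha^*y^*=T^*y^*$ eventually if $y^*\in Y^*$, and for every $\alpha$ if $y^*\in F$,
\item[$3^\circ$] $T_\alpha x^*=Tx^*$ for every $\alpha$ whenever $Tx^*\in Y$.
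\end{itemize}
\end{cor}

\begin{proof}
Write $Tx^*=\sum_i x^*(x_i)z_i$ and let $H$ be the span of the $z_i$. Consider the pairs $\alpha=(F',\delta)$, where $F'\supset F$ is a finite-dimensional subspace of $Y^*$ and $0<\delta<1$, directed by increasing $F'$ and decreasing $\delta$. Take $J_\alpha$ from Lemma 2.1 for $H$, $V$, $F'$, $\delta$, and put $T_\alpha=J_\alpha T$. Properties (ii), (iv), and (i) give $T_\alpha(G)\subset V$, $1^\circ$, and $3^\circ$, respectively. By (iii), $T_\alpha^*y^*=\sum_i y^*(J_\alpha z_i)x_i=T^*y^*$ for $y^*\in F'$, which gives $2^\circ$.
\end{proof}

Indexing the operators of Theorem 3.1 by the same pairs gives the net form of Theorem 1.3 stated in \cite[Theorem 3.1]{O}.

Since $V$ entered the Main Lemma only through a basis, a finite chain of subspaces is no harder than a single one. For infinite nests we refer to \cite{OV}.

\begin{cor}
Let $U_1\subset\dots\subset U_r\subset X$ and $V_1\subset\dots\subset V_r\subset Y$ be closed subspaces. If $S$ satisfies the hypothesis of Theorem {\rm 1.2}, or of Theorem {\rm 1.3}, for every pair $(U_j,V_j)$, then the operator $T$ in that theorem can be chosen with $T(U_j)\subset V_j$ for all $j$.
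\end{cor}

\begin{proof}
Put $V_{r+1}=Y$. In part (a) of the proof of Lemma 2.1, successively choose $B_j\subset H\cap V_j^{\bot\bot}$, $j=1,\dots,r+1$, extending $B_0\cup\dots\cup B_{j-1}$ to a basis of $(H\cap Y)+(H\cap V_j^{\bot\bot})$. For $b\in B_j$, take $Jb\in V_j$ by \eqref{match}. Any $h\in H\cap V_j^{\bot\bot}$ equals $y+h'$ with $y\in H\cap Y$ and $h'\in\spn(B_1\cup\dots\cup B_j)\subset V_j^{\bot\bot}$. As before, $y\in V_j$ and $Jh=y+Jh'\in V_j$. Part (b) is unchanged, so Lemma 2.1 holds with (ii) for all the $V_j$ at once.

The proof of Theorem 3.1 checks each pair $(U_j,V_j)$ separately. It therefore applies to any finite family of pairs in which the $V_j$ are linearly ordered by inclusion. This settles Theorem 1.3. The spaces $U_j^\bot$ are also linearly ordered, so both steps in the proof of Theorem 1.2 remain valid.
\end{proof}

\begin{thebibliography}{EJR}

\bibitem[B]{B} E. Behrends, \emph{On the principle of local reflexivity}, Studia Math. \textbf{100} (1991), 109--128.

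\bibitem[Be]{Be} S. F. Bellenot, \emph{Local reflexivity of normed spaces, operators, and Fr\'echet spaces}, J. Funct. Anal. \textbf{59} (1984), 1--11.

\bibitem[CD]{CD} J. A. Ch\'avez-Dom\'{\i}nguez, \emph{An Ando--Choi--Effros lifting theorem respecting subspaces}, arXiv:1702.04774.

\bibitem[D]{D} D. W. Dean, \emph{The equation $L(E,X^{**})=L(E,X)^{**}$ and the principle of local reflexivity}, Proc. Amer. Math. Soc. \textbf{40} (1973), 146--148.

\bibitem[EJR]{EJR} E. G. Effros, M. Junge, and Z.-J. Ruan, \emph{Integral mappings and the principle of local reflexivity for noncommutative $L^1$-spaces}, Ann. of Math. \textbf{151} (2000), 59--92.

\bibitem[FE]{FE} R. Faal and H. R. Ebrahimi Vishki, \emph{The principle of local reflexivity and an extension of the identity $\mathcal B(E,X^{**})\cong\mathcal B(E,X)^{**}$}, arXiv:2112.00099.

\bibitem[FJP]{FJP} T. Figiel, W. B. Johnson, and A. Pe{\l}czy\'nski, \emph{Some approximation properties of Banach spaces and Banach lattices}, Israel J. Math. \textbf{183} (2011), 199--231.

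\bibitem[JRZ]{JRZ} W. B. Johnson, H. P. Rosenthal, and M. Zippin, \emph{On bases, finite dimensional decompositions and weaker structures in Banach spaces}, Israel J. Math. \textbf{9} (1971), 488--506.

\bibitem[LR]{LR} J. Lindenstrauss and H. P. Rosenthal, \emph{The $\mathcal L_p$ spaces}, Israel J. Math. \textbf{7} (1969), 325--349.

\bibitem[M]{M} A. Mart\'{\i}nez-Abej\'on, \emph{An elementary proof of the principle of local reflexivity}, Proc. Amer. Math. Soc. \textbf{127} (1999), 1397--1398.

\bibitem[O]{O} E. Oja, \emph{Principle of local reflexivity respecting subspaces}, Adv. Math. \textbf{258} (2014), 1--12. Numbering as in arXiv:1310.6232.

\bibitem[OP]{OP} E. Oja and M. P\~oldvere, \emph{Principle of local reflexivity revisited}, Proc. Amer. Math. Soc. \textbf{135} (2007), 1081--1088.

\bibitem[OT]{OT} E. Oja and S. Treialt, \emph{Some duality results on bounded approximation properties of pairs}, Studia Math. \textbf{217} (2013), 79--94.

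\bibitem[OV]{OV} E. Oja and S. Veidenberg, \emph{Principle of local reflexivity respecting nests of subspaces and the nest approximation properties}, J. Funct. Anal. \textbf{273} (2017), 2916--2938.

\bibitem[St]{St} C. Stegall, \emph{A proof of the principle of local reflexivity}, Proc. Amer. Math. Soc. \textbf{78} (1980), 154--156.

\end{thebibliography}

\end{document}
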